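\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr\,}}
\def\tr{{\rm tr\,}}
\def\d{{\,\rm d}}
\def\la{\langle}
\def\ra{\rangle}
\def\cN{{\cal N}}
\def\cQ{{\cal Q}}
\def\cE{{\cal E}}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{\large\bf Generalized Bose condensation with unscaled interactions:\\
A necessary and sufficient condition on the trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
S\"ut\H o showed that one-dimensional bosons with an $N$-independent interaction
undergo complete generalized Bose-Einstein condensation (GBEC) in traps steeper than
harmonic. We extend this in four ways.
(i) For repulsive interactions in one, two and three dimensions, under mild regularity
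assumptions, complete GBEC in a trap $V$ is equivalent to
$|\{V\le t\}|=o(\int(t-V)_+)$ as $t\to\infty$, whatever the temperature.
All power laws satisfy this condition and the logarithm does not.
(ii) For an interaction of smoothness $\alpha\le2$, a gas of density $\rho$ is carried by
$O(\rho^{d/(2+\alpha)})$ states per unit volume. In a periodic box this order is attained.
There GBEC can fail for a Lipschitz interaction if $d=3$ and for an analytic one if $d\ge4$,
and it can occur without any macroscopically occupied state.
(iii) In one dimension there is complete GBEC in every trap $|x|^s$, $s>0$, also for
attractive and unstable integrable interactions with $|u(x)|\le C/(1+|x|)$.
(iv) In the one-dimensional oscillator of frequency $\ln N/N$, the admissible $L^1$ norm of
a stable interaction is raised from $o(\ln N/N)$ to $o(\sqrt{\ln N})$.

\vspace{2mm}\noindent
{\bf KEY WORDS:} generalized Bose-Einstein condensation; unscaled interactions;
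dense trapped gas; correlation inequalities
\end{abstract}

\section{Introduction}

A Bose gas shows generalized Bose-Einstein condensation (GBEC) if a positive fraction of its
$N$ particles is carried by $o(N)$ one-particle states. The condensation is complete if this
fraction tends to one. The notion is due to Girardeau \cite{Gir}, and its theory for ideal
gases was developed by van den Berg, Lewis and Pul\'e \cite{BLP}. For an interacting gas it is
expressed through the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of the one-particle density
matrix, whose sum is $N$. For $0<\epsilon<1$ let
\be
J_\epsilon(N)=\min\{J:\ \lambda_1+\cdots+\lambda_J\ge(1-\epsilon)N\}.
\ee
By {\em complete GBEC} we mean that $J_\epsilon(N)=o(N)$ for every $\epsilon$. Equivalently,
$N^{-1}\sum_{j\le J}\lambda_j\to1$ for some $J=o(N)$.

Proofs of ordinary condensation (BEC) in a fixed trap let the interaction weaken as $N$ grows.
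This is so in the mean-field limit \cite{LNR}, in the Gross-Pitaevskii limit at zero \cite{LS}
and positive temperature \cite{DSY}, and in the one-dimensional regimes where BEC was
established in \cite{LSY}. Dimonte and Giacomelli \cite{DG} enter the Thomas-Fermi regime for
ground states with interactions of positive type, but the integral of their interaction still
tends to zero. GBEC of interacting ground states in a random potential is studied in
\cite{BKPS}. A recent preprint \cite{OAI} gives a proof of BEC for homogeneous hard spheres
at low density. A trapped gas with a fixed interaction is in the opposite situation, because
its density typically diverges with $N$.

The closest result to ours is Theorem 2 of S\"ut\H o \cite{S}. It gives complete GBEC at every
temperature for a fixed integrable interaction bounded from below, provided that $d=1$ and
the levels of the trap satisfy $\varepsilon_n/n\to\infty$. The last section of \cite{S} leaves
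three matters open: harmonic and weaker traps, the number of states in the condensate, and
whether the condensation is in fact an ordinary one. We know of no later publication which
settles them, or which extends the theorem to higher dimensions.

Our main result, proved in Section 2, identifies the traps in which a repulsive gas condenses
completely, for $d=1,2,3$. Put
\be
\Omega(t)=|\{x:V(x)\le t\}|,\qquad
\cN(t)=\int(t-V(x))_+\d x=\int_0^t\Omega(t')\d t' .
\ee
The necessary and sufficient condition is
\be\label{crit}
\lim_{t\to\infty}\Omega(t)/\cN(t)=0 .
\ee
Since $(t-V)_+$ is the Thomas-Fermi profile, (\ref{crit}) says that the cloud has volume $o(N)$.
The interaction need not be weak or of positive type.

A diverging density $\rho$ does not by itself produce GBEC. Particles of kinetic energy $K$
have about $K^{d/2}$ states per unit volume at their disposal. Comparison with the interaction
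energy gives $K=O(\rho)$, and this is enough only for $d=1$. To do better, we measure the
position of one particle with accuracy $\ell$ and put it back in a wave packet of size $\ell$.
The operation destroys Bose symmetry. Nevertheless it can lower the energy only by an amount
logarithmic in the {\em local} density. For an interaction of smoothness $\alpha$ this yields
$K=O(\rho^{2/(2+\alpha)})$, and hence GBEC if $d<2+\alpha$.

Section 3 shows, in a periodic box, that the resulting number of states is of the exact order.
There neither the restriction to $d\le3$ nor the smoothness required for $d=3$ can be dropped,
and the condensate need not be an ordinary one. Section 4 returns to one dimension and treats
interactions of either sign, as well as the scaled oscillator of \cite{S}. The results are
stated in Theorems 1--4, and Section 5 lists what they leave undecided.

\section{Repulsive gases in fixed traps}
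\subsection{Preliminaries}

We set $\hbar=2m=1$, $T=1/\beta$, $H^0=-\Delta+V$ and
\be
H_N=\sum_{i=1}^NH^0_i+U_N,\qquad U_N=\sum_{i<j}u(x_i-x_j).
\ee
The interaction $u$ is always even, integrable and bounded from below. The trap $V\ge0$ is
continuous on $\mathbb R^d$ and tends to infinity. We suppose that
\[
\beta>\beta_V=\inf\Big\{b>0:\int e^{-bV}\d x<\infty\Big\}.
\]
The operator $H_N$ is defined by its quadratic form $\cQ_N$ on the full space
$L^2(\mathbb R^{dN})$. On this space $e^{-\beta H_N}$ has a nonnegative kernel. It is trace
class, because $\tr e^{-bH^0}\le(4\pi b)^{-d/2}\int e^{-bV}$ \cite{Sym}.

Let $P$ project onto the symmetric functions, let $Z_N=\Tr Pe^{-\beta H_N}$, and let
$\la\cdot\ra_N$ be the canonical average. The one-particle density matrix is $\sigma_N$, its
density is $\rho_N$, and
\[
\mu_N=T\ln(Z_{N-1}/Z_N).
\]
Constants $C,c>0$ may depend on $d,u,V,\beta$ and on the fixed auxiliary functions, but not on
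$N$ or on the parameters $k,t,\ell$ used below.

Fix a smooth radial $\phi\ge0$ supported in $|x|<1/2$ with $\int\phi^2=1$. Put
$\phi_\ell(x)=\ell^{-d/2}\phi(x/\ell)$ and $\eta_\ell=\phi_\ell^2*\phi_\ell^2$.
The first two of the following assumptions hold throughout Section 2. The third is needed
only for $d\ge2$ or to obtain better rates.

\begin{itemize}
\item[(U)] $u\ge0$, and $u\ge u_0>0$ in a neighbourhood of the origin.
\item[(V)] The sets $\{V\le t\}$ grow in the sense of van Hove: for each $r$, the
$r$-neighbourhood of the boundary of $\{V\le t\}$ has volume $o(\Omega(t))$.
\item[(R)] There are a function $\kappa(\ell)\ge0$, a bounded, integrable, radially decreasing
$w$, and $\ell_0,R_0>0$, such that for $\ell\le\ell_0$
\begin{align*}
\eta_\ell*u-u&\le\kappa(\ell)(u+w),\\
(\eta_\ell*V-V)(x)&\le\kappa(\ell)\Big(1+\max_{B(x,1)}V-\min_{B(x,1)}V\Big)
\qquad(|x|>R_0).
\end{align*}
\end{itemize}

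Assumption (V) holds if the sets $\{V\le t\}$ are convex, and also if $V(x)/|x|^s\to1$.
The second line of (R) holds with $\kappa=C\ell^2$ for polynomials, for $|x|^s$ and for
$\ln^p(2+|x|)$. The first line holds with $\kappa=o(1)$, $o(\ell)$ or $O(\ell^2)$ if $u$ is of
class $C^0$, $C^1$ or $C^2$, respectively, and its derivatives of that order are
$O(|x|^{-d-\delta})$. This follows from Taylor's formula with $w=(1+|x|)^{-d-\delta/2}$.
The condition is one-sided and admits repulsive singularities. For example, the mean of the
three-dimensional Yukawa potential $e^{-|x|}/|x|$ over a sphere of radius $r$ around $x$ is at
most $u(x)\sinh r/r$, so that $\kappa=C\ell^2$.

We shall use three standard facts. First, $\tr B\sigma_N\le\lambda_1+\cdots+\lambda_J$
whenever $0\le B\le1$ and $\tr B\le J$. Therefore
\be\label{count}
0\le B\le1,\quad\tr(1-B)\sigma_N\le\epsilon N
\qquad\Longrightarrow\qquad J_\epsilon(N)\le\tr B+1 .
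\ee
Second, if $H_N\Psi=E\Psi$ and $\theta\in C_c^\infty(\mathbb R^d)$ is real, integration by
parts gives the localization formula
\be\label{ims}
\cQ_N(\theta(x_1)\Psi)=E\|\theta(x_1)\Psi\|^2+\|\,|\nabla\theta(x_1)|\Psi\|^2 .
\ee
Third, let $E_0$ be the ground state energy of $H_N$, and let $Z_N^0(\lambda)$ be the partition
function of the ideal gas at inverse temperature $\lambda$. The entropy $S$ satisfies
$\la H_N\ra_N-TS\le E_0$ and $S\le\lambda\,\tr H^0\sigma_N+\ln Z^0_N(\lambda)$. Hence
\be\label{gibbs}
\la H_N\ra_N\le E_0+T\lambda\,\tr H^0\sigma_N+T\ln Z_N^0(\lambda),
\qquad Z^0_N(\lambda)\le(\tr e^{-\lambda H^0})^N .
\ee

The first lemma is a form of the energy-entropy inequality of Roepstorff \cite{Roe} and of
Fannes and Verbeure \cite{FV}. We need it for operators which leave the $N$-boson space.

\begin{lemma}\label{eeb}
Let $A$ be a bounded operator from the $N$-boson space to a space on which a semibounded
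Hamiltonian $H'$ with discrete spectrum acts. For every real $\tau$,
\be
\la A^*AH_N-A^*H'A\ra_N\le T\tau\la A^*A\ra_N
+Te^{-\tau}Z_N^{-1}\Tr AA^*e^{-\beta H'},
\ee
where the left side is understood in the sense of forms.
\end{lemma}

\proof
Let $(E_n,\Psi_n)$ be the bosonic eigenpairs of $H_N$ and $(E'_m,\Phi_m)$ those of $H'$.
The measure
\be\label{nu}
\nu_A=Z_N^{-1}\sum_{n,m}e^{-\beta E_n}|(\Phi_m,A\Psi_n)|^2\,\delta_{E'_m-E_n}
\ee
has mass $\la A^*A\ra_N$ and first moment $\la A^*H'A-A^*AH_N\ra_N$. Moreover,
$\int e^{-\beta\xi}\d\nu_A(\xi)=Z_N^{-1}\Tr AA^*e^{-\beta H'}$.
Integrate the inequality $-\beta\xi\le\tau+e^{-\tau-\beta\xi}$.
\qed

The second lemma limits what can be gained by distinguishing one particle. It rests on the
positivity of all terms in Feynman's sum over permutations \cite{Fey}. Let $P'$ symmetrize in
$x_2,\ldots,x_N$, and let $\hat n_Q=\sum_i1_Q(x_i)$.

\begin{lemma}\label{tag}
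For every bounded function $F\ge0$ of the positions,
\be\label{tag1}
\Tr FP'e^{-\beta H_N}\le NZ_N\la F\ra_N .
\ee
If $A=1_QA1_Q$ is a one-particle operator and $A_1$ is its action on $x_1$, then
\be\label{tag2}
N\,\Tr A_1PA_1^*e^{-\beta H_N}\le\|A\|^2Z_N\la\hat n_Q^2\ra_N .
\ee
\end{lemma}

\proof
Let $S_g$ be the unitary operator of the permutation $g$. Then $(N-1)!\,NP$ is the sum of all
$S_g$, and $(N-1)!\,P'$ is the sum of those with $g(1)=1$. Each $\Tr FS_ge^{-\beta H_N}$ is
nonnegative, since $FS_ge^{-\beta H_N/2}$ and $e^{-\beta H_N/2}$ are Hilbert-Schmidt operators
with nonnegative kernels. This proves (\ref{tag1}).

Next, $NP=P'\sum_{j=1}^NS_{(1j)}P'$, where $(11)$ is the identity. The operator $S_{(1j)}\le1$
commutes with $1_Q(x_1)1_Q(x_j)$, so
\[
N1_Q(x_1)P1_Q(x_1)=P'\sum_j1_Q(x_1)1_Q(x_j)S_{(1j)}P'
\le1_Q(x_1)\Big(1+\sum_{j\ge2}1_Q(x_j)\Big)P' .
\]
The last two factors commute with $A_1$. It follows that
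$NA_1PA_1^*\le\|A\|^21_Q(x_1)\hat n_QP'$. Now apply (\ref{tag1}) with $F=1_Q(x_1)\hat n_Q$.
\qed

\subsection{Local estimates}

Choose $h<1/(2\sqrt d)$ so small that $u\ge u_0$ on $[-4h,4h]^d$. The index $k$ runs over the
lattice $h\mathbb Z^d$, and $Q_k=k+[-2h,2h]^d$. Fix a real $\chi\in C_c^\infty((-h,h)^d)$ whose
translates $\chi_k=\chi(\cdot-k)$ satisfy $\sum_k\chi_k^2=1$. The functions
$\varphi_k=\phi_h(\cdot-k)$ are orthonormal.

With a cutoff function $\theta$ we associate a local particle number, kinetic energy and
interaction energy,
\[
n[\theta]=\int\theta^2\rho_N,\qquad
K[\theta]=\tr(-\Delta)\theta\sigma_N\theta,\qquad
I[\theta]=\Big\la\sum_{i\ne j}\theta(x_i)^2u(x_i-x_j)\Big\ra_N .
\]
For $\theta=\chi_k$ we write $n_k,K_k,I_k$. Further, let
\begin{gather*}
m_k=\la\hat n_{Q_k}^2\ra_N^{1/2}\ge n_k,\qquad
v_k=\min_{B(k,2)}V,\qquad\bar v_k=\max_{B(k,2)}V,\\
p_k=\int_{B(k,1)}(\rho_N+\rho_{N-1}+\rho_{N-2}+u*\rho_{N-1})\d x .
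\end{gather*}
We have $\sum_kn_k=N$ and $\sum_kp_k\le CN$. The next three propositions come from adding,
removing and moving a particle.

\begin{prop}\label{add}
For every $k$, $\ \mu_N\le\bar v_k+C(1+p_k)$.
\end{prop}

\proof
Take $F=1_{B(k,1)}(x_1)$ in (\ref{tag1}). In the trace keep only the vectors
$\varphi_k\otimes\Phi_m$, where $\Phi_m$ are the bosonic eigenfunctions of $H_{N-1}$.
Jensen's inequality, applied to each vector and then to the sum over $m$, gives
\[
Z_Np_k\ge Z_{N-1}\exp\Big\{-\beta(\varphi_k,H^0\varphi_k)
-\beta\int\varphi_k^2\,u*\rho_{N-1}\Big\}.
\]
Take logarithms and use $\ln p_k\le p_k$.
\qed

\begin{prop}\label{rem}
Fix $b\in(\beta_V,\beta)$. Let $t\ge\mu_N$ and $g_k=1+(t-v_k)_+$. For every $k$,
\be\label{local}
K_k+I_k+m_k^2+(v_k-t)_+n_k\le C\big(g_kp_k+e^{-b(v_k-t)_+}\big).
\ee
\end{prop}

\proof
Let $a(f)$ be the annihilation operator and
\[
\cE_N(f)=\la a^*(f)a(f)H_N-a^*(f)H_{N-1}a(f)\ra_N .
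\]
Lemma \ref{eeb} with $A=a(f)$ and $H'=H_{N-1}+\mu_N$ reads
\be\label{remf}
\cE_N(f)\le(\mu_N+T\tau)(f,\sigma_Nf)+Te^{-\tau}\big[\|f\|^2+(f,\sigma_{N-1}f)\big].
\ee
Let $0\le\theta\le1$ be smooth and supported inside $B(k,1)$. Put
$f_j=2^{-d/2}\theta e^{i\pi j\cdot x}$ for $j\in\mathbb Z^d$. By Parseval's formula,
\begin{gather*}
\sum_j|f_j\ra\la f_j|=\theta^2,\qquad
\sum_j\pi^2j^2(f_j,\sigma_Nf_j)=K[\theta],\\
\sum_j\cQ_{N-1}(a(f_j)\Psi)=N\int\theta(x)^2\cQ_{N-1}(\Psi(x,\cdot))\d x .
\end{gather*}
Together with (\ref{ims}) this yields
\[
\sum_j\cE_N(f_j)=K[\theta]+I[\theta]+\int(\theta^2V-|\nabla\theta|^2)\rho_N .
\]
All sums converge because the mean energy is finite. Sum (\ref{remf}) over $f=f_j$, with
$\tau=b(\pi^2j^2+(v_k-t)_+)\ge0$. The result is
\[
K[\theta]+I[\theta]+(v_k-t)n[\theta]
\le\frac b\beta\big(K[\theta]+(v_k-t)_+n[\theta]\big)
+(T+\|\nabla\theta\|_\infty^2)p_k+Ce^{-b(v_k-t)_+}.
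\]
Since $b<\beta$ and $n[\theta]\le p_k$, the right side of (\ref{local}) bounds
$K[\theta]+I[\theta]+(v_k-t)_+n[\theta]$. We use this once for $\theta=\chi_k$, and once for a
translate of a fixed cutoff which equals $1$ on $Q_k$. For the latter,
$I[\theta]\ge u_0(m_k^2-p_k)$.
\qed

Two consequences of (\ref{local}) will locate the gas. For a set $\cal S$ of sites put
$G({\cal S})=\sum_{k\in\cal S}g_k$, and put $\Sigma(t)=\sum_ke^{-b(v_k-t)_+}$. If $t\ge\mu_N$
and $L>0$, then
\be\label{mass}
\sum_{k\in\cal S}n_k\le C\sqrt{NG({\cal S})}+CG({\cal S}),\qquad
\sum_{k:\,v_k>t+L}n_k\le\frac CL\big(N+\Sigma(t)\big).
\ee
The first bound follows from $n_k\le m_k\le C(\sqrt{g_kp_k}+1)$ and the Schwarz inequality.
The second uses $g_k=1$ for $v_k>t$.

\begin{prop}\label{kin}
For $0<\ell\le h$ and every $k$,
\be\label{kineq}
K_k\le2D_k(\ell)+Cm_k\big(\ell^{-2}+\ln(1+m_k)\big),
\ee
where
\[
D_k(\ell)=\Big\la\sum_i\chi_k(x_i)^2\Big[(\eta_\ell*V-V)(x_i)
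+\sum_{j\ne i}(\eta_\ell*u-u)(x_i-x_j)\Big]\Big\ra_N .
\]
The constant does not depend on $V$, and depends on $u$ only through $h$.
\end{prop}

\proof
For $y\in\mathbb R^d$ and $q\in(2\pi/\ell)\mathbb Z^d$ put
\[
\phi^y=\phi_\ell(\cdot-y),\qquad
f_{y,q}=\ell^{-d/2}e^{iq\cdot x}\chi_k\phi^y,\qquad
A_{y,q}=|\phi^y\ra\la f_{y,q}| .
\]
Then $\|A_{y,q}\|^2\le\ell^{-d}$. If $A_{y,q}\ne0$, both $y$ and the support of $\phi^y$ lie in
$Q_k$. Apply Lemma \ref{eeb} to $\sqrt N(A_{y,q})_1$, with $H'=H_N$ on the full space. Denote
the left side of the lemma by $X_{y,q}$. By (\ref{tag2}),
\be\label{X}
X_{y,q}\le T\tau(f_{y,q},\sigma_Nf_{y,q})+Te^{-\tau}\ell^{-d}m_k^2\,1_{Q_k}(y).
\ee
Parseval's formula in the cube of side $\ell$ centred at $y$ gives
\[
\int\!\d y\sum_q(f_{y,q},\sigma_Nf_{y,q})=n_k,\qquad
\int\!\d y\sum_qq^2(f_{y,q},\sigma_Nf_{y,q})=K_k+c_\phi\ell^{-2}n_k,
\]
where $c_\phi=\|\nabla\phi\|^2$. In the same way,
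\[
\sum_q(A_{y,q})_1|\Psi\ra\la\Psi|(A_{y,q})_1^*
=|\phi^y\ra\la\phi^y|\otimes
\int\chi_k(x)^2\phi^y(x)^2\,|\Psi(x,\cdot)\ra\la\Psi(x,\cdot)|\d x .
\]
Integrate this over $y$ and compare it with the state $\chi_k(x_1)\Psi$. The reduced state of
particles $2,\ldots,N$ is the same. The kinetic energy of particle 1 has become
$c_\phi\ell^{-2}$, and its position has received an independent displacement with density
$\eta_\ell$. With (\ref{ims}) we obtain
\[
\int\!\d y\sum_qX_{y,q}=K_k-c_\phi\ell^{-2}n_k-D_k(\ell)-\int|\nabla\chi_k|^2\rho_N .
\]
Choose $\tau=\beta q^2/2+\ln[\ell^{-d}(1+m_k)]$ in (\ref{X}). Since
$\sum_qe^{-\beta q^2/2}\le C$, the same quantity is at most
\[
\tfrac12(K_k+c_\phi\ell^{-2}n_k)+Tn_k\ln[\ell^{-d}(1+m_k)]+Cm_k .
\]
Now (\ref{kineq}) follows from $n_k\le m_k$, $\int|\nabla\chi_k|^2\rho_N\le Cm_k$ and
$\ln\ell^{-d}\le C\ell^{-2}$.
\qed

\subsection{The condensation criterion}

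\begin{theorem}\label{main}
Let $d\le3$ and assume (U) and (V). If $d\ge2$, assume also (R) with
$\kappa(\ell)=o(\ell^{d-2})$.

\noindent I. The following statements are equivalent.

(a) $\Omega(t)/\cN(t)\to0$ as $t\to\infty$.

(b) $\beta_V=0$, and there is complete GBEC for every $\beta>0$.

(c) There is complete GBEC for some finite $\beta>\beta_V$.

\noindent II. Suppose (a), and suppose (R) with $\kappa(\ell)=O(\ell^\alpha)$, where
$0\le\alpha\le2$ and $\alpha>d-2$. There is a constant $C_0$ such that, with $t_N$ defined by
$\cN(t_N)=C_0N$, for all large $N$
\be\label{rate}
J_\epsilon(N)\le C_\epsilon\,\Omega(t_N)
\Big(\frac N{\Omega(t_N)}\Big)^{d/(2+\alpha)} .
\ee
For $d=1$ and $\alpha=0$ this holds without (R).
\end{theorem}

\proof
If $v_k\le t<\bar v_k$, the ball $B(k,2)$ meets the boundary of $\{V\le t\}$. Therefore (V)
implies, as $t\to\infty$,
\be\label{hove}
h^d\#\{k:v_k\le t\}\sim h^d\#\{k:\bar v_k\le t\}\sim\Omega(t).
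\ee
Integrating over the level, we find for large $t$
\be\label{hove2}
h^d\sum_k(t-v_k)_+\sim h^d\sum_k(t-\bar v_k)_+\sim\cN(t),\qquad
\Sigma(t)\le C\int_0^\infty e^{-bL}\Omega(t+L)\d L .
\ee
Clearly (b) implies (c). Steps 1--3 show that (a) implies (b) and part II. Steps 4 and 5 show
that (c) implies (a).

\medskip\noindent
{\it 1. The region occupied by the gas.}
Assume (a). Since $\cN'=\Omega$, for every $\delta>0$ and all large $t$
\be\label{slow}
\cN(t+L)\le e^{\delta L}\cN(t),\qquad
\Omega(t+L)\le\delta e^{\delta L}\cN(t)\qquad(L\ge0).
\ee
In particular $\beta_V=0$. Proposition \ref{add} gives $\sum_k(\mu_N-C-\bar v_k)_+\le CN$.
By (\ref{hove2}) and (\ref{slow}) it follows that $\cN(\mu_N)\le C_0N$ for some $C_0$.

We may thus use $t=t_N\ge\mu_N$ in Proposition \ref{rem}. Here $t\to\infty$, and $t=o(N)$
because $\Omega$ tends to infinity. By (\ref{slow}), $\Sigma(t)=o(N)$, and $\Omega(t+L)=o(N)$
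for each fixed $L$. Define
\[
\Lambda=\{k:\ \bar v_k\le t,\ |k|>R_0+1\},\qquad
{\cal S}_L=\{k:\ v_k\le t+L\}\setminus\Lambda,
\]
with $R_0=0$ if (R) is not used. By (\ref{hove}),
\[
G({\cal S}_L)\le\#\{k:v_k\le t+L\}+Ct+\int_0^t\#\{k:v_k\le t'<\bar v_k\}\d t'=o(N).
\]
Hence (\ref{mass}) gives $\sum_{k\notin\Lambda}n_k\le CN/L+o(N)$. As $L$ is arbitrary,
\be\label{cloud}
\sum_{k\notin\Lambda}n_k=o(N),\qquad\#\Lambda\le C\Omega(t)=o(N).
\ee

\noindent
{\it 2. The local kinetic energy.}
We construct numbers $r_k\ge1$ and a nondecreasing function $\psi\ge1$ on $[1,\infty)$ such that
\be\label{psi}
\sum_{k\in\Lambda}r_k\le CN,\qquad
K_k\le Cr_k\psi(r_k)\quad(k\in\Lambda),\qquad\psi(r)=o(r^{2/d}).
\ee
Let $z_k=g_k+p_k$. Then $\sum_k(z_k-1)\le CN$ by (\ref{hove2}), and
$K_k+I_k+m_k^2\le Cz_k^2$ for all $k$ by (\ref{local}). For $d=1$ we can therefore take
$r_k=z_k$ and $\psi(r)=r$.

If (R) holds, let $w_k$ be the supremum of $w$ over $Q_k$. This sequence is summable. Put
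\[
r_k=z_k+\sum_{k'}w_{k-k'}z_{k'},
\]
which satisfies the first inequality in (\ref{psi}). For $k\in\Lambda$ we have
$1+\bar v_k-v_k\le g_k$. Using $\la\hat n_{Q_k}\hat n_{Q_{k'}}\ra_N\le m_km_{k'}$, we get
\[
D_k(\ell)\le\kappa(\ell)\Big[g_kn_k+I_k+\sum_{k'}w_{k-k'}m_km_{k'}\Big]
\le C\kappa(\ell)r_k^2 .
\]
In Proposition \ref{kin} the length $\ell$ can be chosen separately for each $k$. This gives the
second inequality in (\ref{psi}) with
\be\label{psidef}
\psi(r)=\ln(1+r)+\inf_{0<\ell\le\min(h,\ell_0)}\big[\ell^{-2}+r\kappa(\ell)\big].
\ee
If $\kappa=o(\ell^{d-2})$, the choice $\ell=Mr^{-1/d}$ shows that
$\limsup r^{-2/d}\psi(r)\le M^{-2}$ for every $M$. If $\kappa=O(\ell^\alpha)$, the choice
$\ell=cr^{-1/(2+\alpha)}$ shows that $\psi(r)\le Cr^{2/(2+\alpha)}$.

\medskip\noindent
{\it 3. The number of states.}
For $M\ge1$ let $\Pi_k$ project onto the Fourier modes of $Q_k$ whose squared momentum is at
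most $M\psi(r_k)$. Put $B=\sum_{k\in\Lambda}\chi_k\Pi_k\chi_k$. Then $0\le B\le1$ and
\[
\tr(1-B)\sigma_N\le\sum_{k\notin\Lambda}n_k+\sum_{k\in\Lambda}\frac{K_k}{M\psi(r_k)}
\le o(N)+\frac{CN}M .
\]
We choose $M$ of order $1/\epsilon$. Since $\Pi_k$ has rank at most $C(M\psi(r_k))^{d/2}$,
(\ref{count}) gives
\be\label{Jsum}
J_\epsilon(N)\le C_\epsilon\sum_{k\in\Lambda}\psi(r_k)^{d/2}.
\ee
For every $\delta>0$ we have $\psi(r)^{d/2}\le\delta r+C_\delta$. By (\ref{cloud}) and
(\ref{psi}) the sum is therefore $o(N)$, which proves (b). If $\psi(r)\le Cr^{2/(2+\alpha)}$,
H\"older's inequality turns (\ref{Jsum}) into (\ref{rate}).

\medskip\noindent
{\it 4. Clouds of bounded mean density.}
Now suppose that (a) fails, and fix $\beta_V<b'<b<\beta$. There are arbitrarily large $t_0$ with
$\cN(t_0)\le C\Omega(t_0)$. The function $\Omega(t')e^{-b't'}$ is upper semicontinuous and tends
to zero, so it attains its maximum over $t'\ge t_0$ at some $t$. Then
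$\Omega(t')\le\Omega(t)e^{b'(t'-t)}$ for all $t'\ge t_0$. We obtain a sequence of levels
$t\to\infty$ along which
\[
\cN(t)\le C\Omega(t),\qquad\Omega(t+L)\le e^{b'L}\Omega(t)\quad(L\ge0),\qquad
\Sigma(t)\le C\Omega(t).
\]
If $\mu_N\le t$, we add the two bounds (\ref{mass}) with ${\cal S}=\{k:v_k\le t+L\}$ and find
\[
N\le CN/L+C_L\sqrt{N\Omega(t)}+C_L\Omega(t).
\]
For a large fixed $L$ this implies $N\le C\Omega(t)$. Hence there is a smallest $N=N(t)$ with
$\mu_N>t$. It tends to infinity with $t$, and by (\ref{hove})
\be\label{good}
\mu_{N-1}\le t<\mu_N,\qquad\#\{k:\bar v_k\le t\}\ge cN .
\ee

\noindent
{\it 5. Thermal depletion.}
Assume (c) for this $\beta$, and let $N=N(t)$. Combining the leading eigenvectors of $\sigma_N$
and $\sigma_{N-1}$, we get a projection $\Pi$ of rank $o(N)$ with
$\tr(1-\Pi)(\sigma_N+\sigma_{N-1})=o(N)$. The $\varphi_k$ are orthonormal and $\sum p_k\le CN$.
By (\ref{good}) and Markov's inequality we can therefore choose $k$ so that $\varphi=\varphi_k$
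and $f=(1-\Pi)\varphi$ satisfy
\be\label{site}
\bar v_k\le t,\qquad p_k\le C,\qquad(f,\varphi)\to1,\qquad
(f,(\sigma_N+\sigma_{N-1})f)\to0 .
\ee
For a one-particle vector $g$, let $\nu^g$ be the measure (\ref{nu}) of $A=a^*(g)$ in the
$(N-1)$-particle ensemble, with $H'=H_N-\mu_N$. Then
\be\label{nug}
\nu^g(\mathbb R)=\|g\|^2+(g,\sigma_{N-1}g),\qquad
\int e^{-\beta\xi}\d\nu^g=(g,\sigma_Ng).
\ee

We first bound the upper tail of $\nu^\varphi$. Let $H=\bigoplus_NH_N$. The commutation
relations give
\begin{align*}
\Gamma&:=\la[a(\varphi),[H,a^*(\varphi)]]\ra_{N-1}\\
&=(\varphi,H^0\varphi)+\int\varphi^2\,u*\rho_{N-1}
+\iint\varphi(x)u(x-y)\sigma_{N-1}(x,y)\varphi(y)\d x\d y .
\end{align*}
This is valid in the sense of forms, because $a(\varphi)$ and $a^*(\varphi)$ map the form
domains continuously into each other. Since
$|\sigma_{N-1}(x,y)|^2\le\rho_{N-1}(x)\rho_{N-1}(y)$, the last term is at most the preceding one.
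Thus $\Gamma\le\bar v_k+C$.

Write $n'=(\varphi,\sigma_{N-1}\varphi)$. We expand the double commutator, and then use
(\ref{remf}) for $N-1$ particles with $\tau=0$:
\begin{align*}
\int\xi\d\nu^\varphi&=\Gamma+\cE_{N-1}(\varphi)-\mu_N(1+n')\\
&\le(\bar v_k-\mu_N)+(\mu_{N-1}-\mu_N)n'+T(1+p_k)+C\le C .
\end{align*}
The last step follows from (\ref{good}) and (\ref{site}). By (\ref{nug}), the integral of the
negative part of $\xi$ is at most $Tp_k$. Therefore $\nu^\varphi(\xi>E)\le C/E$ for $E>0$.
Again by (\ref{nug}), $\nu^f(\xi\le E)\le e^{\beta E}(f,\sigma_Nf)\to0$, and both measures have
bounded mass.

Finally, consider the identity
\[
(f,\varphi)=\la a(f)a^*(\varphi)\ra_{N-1}-\la a^*(\varphi)a(f)\ra_{N-1}.
\]
The second average tends to zero by (\ref{site}) and the Schwarz inequality. Expand the first
in eigenfunctions and split the sum at $\xi=E$. Its modulus is at most
\[
\big[\nu^f(\xi\le E)\,\nu^\varphi(\mathbb R)\big]^{1/2}
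+\big[\nu^f(\mathbb R)\,\nu^\varphi(\xi>E)\big]^{1/2}\le o(1)+CE^{-1/2}.
\]
For large $E$ this contradicts $(f,\varphi)\to1$.
\qed

\noindent{\it Remarks.}\\
(1) Condition (a) holds for $|x|^s$ with any $s>0$, and for $\ln^p(2+|x|)$ with $p>1$. It fails
for $c\ln(2+|x|)$. In that trap complete GBEC occurs at no positive temperature.\\
(2) The growth rate of $V$ alone does not decide the matter. If $V\ge c|x|^d$ at infinity, then
$\Omega(t)=O(t)$ and (a) holds. On the other hand, let $d=1$ and $s<1$, and take radii with
$R_{n-1}=o(R_n^{1-s})$. Let $V=R_n^s$ for $R_{n-1}+1\le|x|\le R_n$, with linear interpolation.
Then $V\ge|x|^s$ at infinity, but (a) fails along $t=R_n^s$.\\
(3) For $V=|x|^s$, $\Omega(t_N)$ is of order $N^{d/(d+s)}$. In a harmonic trap with $\alpha=2$,
(\ref{rate}) gives $O(N^{1/2})$, $O(N^{3/4})$ and $O(N^{9/10})$ states for $d=1,2,3$.\\
(4) Keeping $b<\beta_0$ fixed, the estimates in Steps 1--3 are uniform in $\beta\ge\beta_0$.
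Thus (a) implies complete GBEC in the ground state too. Steps 4 and 5 use neither (R) nor
$d\le3$.

\section{Size of the condensate in a periodic box}

In this section the particles move on the unit torus of arbitrary dimension $d$, with $V=0$.
The density is then $N$, and the analogue of (\ref{rate}) is $J_\epsilon=O(N^{d/(2+\alpha)})$.
Our example for the reverse inequality is a narrow cluster whose position is uniformly
distributed. That such a spreading of the centre of mass fragments a condensate is known from
work on attractive bosons \cite{WGS,PP}. What matters here is the size of the cluster.

\begin{theorem}\label{torus}
Let $\beta>0$ and $0<\epsilon<1$.\\
(i) If $u\ge0$ and $\eta_\ell*u-u\le\kappa(\ell)$ for $\ell\le\ell_0$, then
$J_\epsilon(N)\le C_\epsilon\psi(N)^{d/2}$, with $\psi$ given by (\ref{psidef}) for $h=1$.
In particular, there is complete GBEC if $\kappa(\ell)=o(\ell^{d-2})$.\\
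(ii) If $u(x)=1+(\sum_{i=1}^d\sin^2\pi x^{(i)})^{\alpha/2}$ with $0<\alpha\le2$, then
\be\label{two}
c_\epsilon N^{d/(2+\alpha)}\le J_\epsilon(N)\le C_\epsilon N^{d/(2+\alpha)} .
\ee
\end{theorem}

\proof
(i) The proof of Proposition \ref{kin} applies with $\chi_k=1$, with the torus in place of
$Q_k$, and with $m_k=N$. It gives $\tr(-\Delta)\sigma_N\le CN\psi(N)$. Use (\ref{count}) for the
projection onto the plane waves with $q^2\le C\psi(N)/\epsilon$.

(ii) Let $|x|$ denote the distance from the origin on the torus. We have
$c|x|^\alpha\le u-1\le C|x|^\alpha$ and $|D^2u|\le C|x|^{\alpha-2}$. Treating $|x|\le2\ell$ and
$|x|>2\ell$ separately, we find $\kappa=C\ell^\alpha$. The upper bound follows from (i).

For the lower bound put $\ell=N^{-1/(2+\alpha)}$. The trial state $\phi_\ell^{\otimes N}$ gives
$E_0\le\binom N2+CN^2\ell^\alpha$. By (\ref{gibbs}) with $\lambda=\beta$,
$\la U_N\ra_N\le E_0+CN$. Consequently $\la|x_1-x_2|^\alpha\ra_N\le C\ell^\alpha$, and the event
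$|x_1-x_2|>M\ell$ has probability at most $CM^{-\alpha}$.

By translation invariance $\sigma_N$ is diagonal in the plane waves. If $\Pi$ projects onto $J$
of them, then $\|\Pi1_{B(y,M\ell)}\|^2\le CJ(M\ell)^d$ for every $y$, as the Hilbert-Schmidt norm
shows. We take $y=x_2$ and split each wave function according to the above event. The triangle
inequality gives
\[
\big(N^{-1}\tr\Pi\sigma_N\big)^{1/2}\le C\big(J(M\ell)^d\big)^{1/2}+CM^{-\alpha/2}.
\]
Fix $M$ so that the last term is below $\frac12\sqrt{1-\epsilon}$. Then
$\tr\Pi\sigma_N\ge(1-\epsilon)N$ requires $J\ge c_\epsilon\ell^{-d}$.
\qed

Since $\epsilon$ may be close to 1, any $o(N^{d/(2+\alpha)})$ states carry only $o(N)$ particles.
Thus there is no GBEC, even a partial one, if $d\ge2+\alpha$. For $d=3$ and $\alpha=1$ this shows
that $o(\ell)$ cannot be replaced by $O(\ell)$ in (i). For $d\ge4$ and $\alpha=2$ the interaction
is a positive trigonometric polynomial.

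If $d<2+\alpha$, GBEC is complete but $\lambda_1=o(N)$. The condensation is then of type III in
the terminology of \cite{BLP}. The case $d=1$ is a ring, whose levels satisfy the condition
$\varepsilon_n/n\to\infty$ of \cite{S}. That condition therefore does not imply ordinary BEC.

\section{Interactions of either sign in one dimension}
\subsection{Power-law traps}

We now drop (U). An interaction is called stable if $U_n\ge-Cn$ almost everywhere for all $n$.

\begin{theorem}\label{sign}
Let $d=1$, $V=|x|^s$ with $s>0$, and $\beta>0$. Suppose that the integrable interaction $u$ is
stable, or that $|u(x)|\le C/(1+|x|)$. Then there is complete GBEC. For large $N$,
\[
J_\epsilon(N)\le C_\epsilon\times\begin{cases}
N^{(2+s)/(2+2s)}&\text{if $u$ is stable},\\
N^{1/2+1/(1+s)}&\text{if $u$ is unstable and $s>1$},\\
N^{1/2}(\ln N)^{1/s}&\text{if $u$ is unstable and $s\le1$}.
\end{cases}
\]
\end{theorem}

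\proof
Suppose that $|x_1|\le r$ with probability at least $1-\epsilon/2$, and that the kinetic energy
per particle is at most $K$, where $r,K\ge1$. Take for $B$ in (\ref{count}) the projection onto
the Neumann modes of $[-r,r]$ with energy at most $2K/\epsilon$. This gives
\be\label{box}
J_\epsilon(N)\le C_\epsilon r\sqrt K .
\ee
Let $R=N^{1/(1+s)}$. The trial state $\phi_R^{\otimes N}$ yields
$E_0\le CN(R^{-2}+R^s+N/R)\le CNR^s$. From (\ref{gibbs}) with $\lambda=\beta/2$,
\be\label{half}
\tfrac12\tr H^0\sigma_N+\la U_N\ra_N\le E_0+CN .
\ee
As $U_N\ge-CN^2$, we get $\tr H^0\sigma_N\le CN^2$, so that $K=CN$ is always allowed. Next take
$\lambda=1/N$ in (\ref{gibbs}). Since $\tr e^{-\lambda H^0}\le C\lambda^{-1/2-1/s}$,
\be\label{near}
\la H_N\ra_N\le E_0+CN\ln N .
\ee
Recall that $E_0$ is also the lowest energy without any symmetry restriction
\cite[Ch.~3]{LSb}. Trial states therefore need not be symmetric.

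\medskip\noindent
{\it Stable interactions.}
Here (\ref{half}) gives $\tr H^0\sigma_N\le CNR^s$. By Markov's inequality we may take
$r=C_\epsilon R$ and $K=CR^s$ in (\ref{box}).

\medskip\noindent
{\it Unstable interactions, $s>1$.}
We cut the gas into pieces of length $R$ and stack them near the origin. The position of the
cuts is averaged, as in the sliding method of \cite{CLY}. Choose a smooth $\zeta$ supported in
$[0,R+1]$ and equal to 1 on $[1,R]$, with $|\zeta'|\le C$ and
$\sum_{l\in\mathbb Z}\zeta(x-lR)^2=1$. Let $y$ and $y_l$, $l\in\mathbb Z$, be independent and
uniform in $[0,R]$.

Localize the Gibbs state by the functions $\prod_i\zeta(x_i-y-l_iR)$, where
$(l_1,\ldots,l_N)\in\mathbb Z^N$. This costs kinetic energy at most $CN$. In each piece translate
particle $i$ by $y_{l_i}-y-l_iR$. All particles then lie in $[0,2R+1]$.

Pairs with $l_i=l_j$ keep their interaction. The new interaction of any other pair has mean at
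most $\|u\|_1/R$. Two particles at distance $|x|$ receive different labels with probability at
most $(1+|x|)/R$, so the mean interaction lost by a pair is at most $C/R$. Altogether,
\[
E_0\le\la H_N\ra_N-\int V\rho_N+CN(1+R^s+N/R).
\]
By (\ref{near}), $\int V\rho_N\le CNR^s$. Now use (\ref{box}) with $r=C_\epsilon R$ and $K=CN$.

\medskip\noindent
{\it Unstable interactions, $s\le1$.}
Let $e_*$ be the infimum of $\frac12\iint u(x-y)\varrho(x)\varrho(y)$ over probability densities
$\varrho$. Smear $n$ point masses slightly and use Lebesgue's differentiation theorem. Since $u$
is bounded, this gives, as in the classical stability criterion \cite[Sec.~3.2]{Rue},
\be\label{cl}
U_n\ge e_*n^2-Cn\qquad\text{almost everywhere}.
\ee
Hence $e_*<0$. Product states give $E_0\le(e_*+o(1))N^2$, and by (\ref{half}) the same bound
holds for $\la U_N\ra_N$.

For $L\ge1$ put
\[
Y=N^{-2}\sum_{i,j}(1-|x_i-x_j|/L)_+\le1 .
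\]
Apply (\ref{cl}) in each interval of a randomly shifted grid of mesh $L$. A pair at distance
$|x|$ is separated with probability at most $|x|/L$. Averaging over the shift, we obtain
$U_N\ge e_*N^2Y-CN-CN^2/L$. Therefore
\be\label{Y}
\la1-Y\ra_N\le C/L+o(1).
\ee
Let $\bar x$ be the $\lceil N/2\rceil$th smallest coordinate. Some interval of length $2L$
contains at least $YN$ particles. If $Y\ge3/4$, it also contains $\bar x$. Thus the gas forms a
single cluster, and it remains to locate $\bar x$.

Let $\vartheta$ be a fixed smooth function of $Y$, equal to $0$ for $Y\le3/4$ and to $\pi/2$ for
$Y\ge7/8$. Localize the Gibbs state with the partition of unity
\[
\cos^2\vartheta+\int\sin^2\vartheta\;\phi(\bar x-y)^2\d y=1 .
\]
This costs energy at most $C$, since $|\nabla Y|\le2$ and $|\nabla\bar x|\le1$. In the piece
labelled by $y$, translate all particles by $-y$. Only the trap energy changes. By subadditivity
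of $|x|^s$, each of at least $3N/4$ particles loses at least $|y|^s-C_L$, and every other
particle gains at most $|y|^s$. Consequently
\[
E_0\le\la H_N\ra_N+C_LN-\tfrac12N\la|\bar x|^s\sin^2\vartheta\ra_N .
\]
By (\ref{near}), $\la|\bar x|^s1_{\{Y\ge7/8\}}\ra_N\le C_L\ln N$. The probability of
$|x_1|>2L+M(\ln N)^{1/s}$ is then at most
\[
9\la1-Y\ra_N+C_LM^{-s}.
\]
By (\ref{Y}) we can make this smaller than $\epsilon/2$, choosing first $L$ and then $M$.
Finally use (\ref{box}) with $K=CN$.
\qed

\subsection{The opening oscillator}

Let $V=\omega_N^2x^2/4$, with levels $\varepsilon_j=\omega_N(j+\frac12)$, and let $N_j$ be the
occupation number of the $j$th level. For $\omega_N=\omega\ln N/N$, Theorem 5 of \cite{S} gives
complete GBEC for stable pair interactions with $\|u_N\|_1=o(\ln N/N)$. That proof evaluates the
interaction in the ideal gas. A trial state which lets the cloud expand allows much more.

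\begin{theorem}\label{scaled}
Suppose that $N\omega_N\to\infty$, $U_N\ge-CN$ and $\|u_N\|_1=o(\sqrt{N\omega_N})$. For every
$\beta>0$ there is $J=o(N)$ such that $N^{-1}\sum_{j\le J}\la N_j\ra_N\to1$.
\end{theorem}

\proof
For any fixed $\delta>0$, the trial state $\phi_R^{\otimes N}$ with $R^2=\delta N/\omega_N$ gives
\[
E_0\le CN^2\omega_N\Big(\frac1{\delta N^2}+\delta
+\frac{\|u_N\|_1}{\sqrt{\delta N\omega_N}}\Big).
\]
Thus $E_0\le o(N^2\omega_N)$. Moreover,
\[
\ln Z_N^0(\beta/2)\le-\sum_{j\ge1}\ln(1-e^{-\beta\omega_Nj/2})
\le\frac{\pi^2}{3\beta\omega_N}=o(N).
\]
By (\ref{gibbs}) and stability, $\tr H^0\sigma_N=o(N^2\omega_N)$. In other words,
$\sum_jj\la N_j\ra_N=\delta_NN^2$ with $\delta_N\to0$. Take $J=\lceil\sqrt{\delta_N}\,N\rceil$.
\qed

For $\omega_N=\omega\ln N/N$ the condition is $\|u_N\|_1=o(\sqrt{\ln N})$. It includes every
unscaled stable integrable interaction.

\section{Summary}

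For unscaled repulsive interactions in at most three dimensions, and within the regularity class
of Section 2.1, complete generalized condensation is decided by the trap alone. It occurs at all
temperatures if the Thomas-Fermi cloud has volume $o(N)$, and at no positive temperature
otherwise. This covers the harmonic and weaker traps left open in \cite{S}. The smoothness of the
interaction controls how many states the condensate needs, and in a periodic box our bound is of
the exact order. In one-dimensional power-law traps complete GBEC survives attraction and
collapse.

Some limits of these results should be noted. Theorems 1 and 3 concern the eigenvectors of the
one-particle density matrix. They do not assert that the condensate occupies the lowest levels of
the bare trap, as \cite{S} does in the superharmonic case. For unstable interactions Theorem 3
requires a pointwise bound on $u$ which is not needed in that case. Finally, the examples showing
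optimality in $d$ and $\alpha$ are periodic. We have not determined for which interactions
(\ref{rate}) is attained in a given trap on $\mathbb R^d$, or when the condensate in such a trap
is an ordinary one.

\end{document}
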